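# Quantum groups, the loop Grassmannian, and the Springer resolution: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arkhipov, Bezrukavnikov and Ginzburg proved that three triangulated categories are equivalent: the derived category of the principal block of a quantum group at a root of unity, the category of equivariant coherent dg sheaves on the Springer resolution, and the derived category of Schubert-constructible perverse sheaves on the dual loop Grassmannian. We give a short proof, which includes the mixed versions and the resulting equivalence of abelian categories. On the quantum side, equivariant formality comes from an explicit solution of the Maurer–Cartan equation, and the Induction theorem from adjunction and Yoneda's lemma. On the geometric side, we use a directed category of lattice translates of Satake sheaves, whose morphisms can be read off from global cohomology.

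**Contents**

1\. Introduction

*I. Algebraic part*

2\. Quantum algebras and their modules
3\. Algebraic category equivalences
4\. Proof of the Induction theorem
5\. Proof of the Formality theorem

*II. Geometric part*

6\. The loop Grassmannian and the principal nilpotent
7\. Extensions between translated Satake sheaves
8\. Wakimoto sheaves
9\. Geometric equivalence theorems

## 1. Introduction

### 1.1. The three categories

The subject of this paper is the diagram

$$D^b\mathrm{block}(\mathsf U)\ \xrightarrow{\ Q\ }\ D^G_{\rm coh}(\widetilde{\mathcal N})\ \xleftarrow{\ P\ }\ D^b\mathrm{Perv}(\mathrm{Gr}).\tag{1.1.1}$$

The ground field is $k=\overline{\mathbb Q}_\ell\cong\mathbb C$. Let $G$ be a connected semisimple group of adjoint type, $B$ a Borel subgroup, $\mathfrak n$ the nilradical of $\mathrm{Lie}\,B$, and $Y$ the root lattice. The middle category consists of $G$-equivariant coherent dg sheaves on $\widetilde{\mathcal N}=G\times_B\mathfrak n$, with the fiber coordinates in degree 2.

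On the left, $\mathsf U$ is Lusztig's quantum group of $\mathfrak g=\mathrm{Lie}\,G$ at a primitive $l$-th root of unity. Here $l$ is odd, greater than the Coxeter number, and prime to 3 if there is a factor $G_2$. We write $\mathsf B$ for its Borel part and $\mathrm{Fr}$ for the Frobenius map. The principal block has simple objects $L_\lambda$, $\lambda\in Y$.

On the right, $\mathrm{Gr}$ is the loop Grassmannian of the dual group $G^\vee$, and perverse sheaves are constructible along Iwahori orbits. The simple ones are $IC_\lambda$, $\lambda\in Y$. We write $\mathcal S_V$ for the Satake sheaf of $V\in\mathrm{Rep}\,G$, and $J_\lambda$, $\mathcal W_\lambda$ for the Wakimoto functors and sheaves.

**Theorem 1.1.2** ([ABG]). *There are triangulated equivalences (1.1.1) with the following properties.*

*(i) For $\lambda\in Y$, we have $Q(\mathrm{RInd}_{\mathsf B}^{\mathsf U}k_{l\lambda})\cong\mathcal O(\lambda)\cong P(\mathcal W_\lambda)$. For $V\in\mathrm{Rep}\,G$, there are isomorphisms, natural in $M$ and $F$,*
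$$Q(M\otimes\mathrm{Fr}^*V)\cong Q(M)\otimes V,\qquad P(J_\lambda F\star\mathcal S_V)\cong\mathcal O(\lambda)\otimes P(F)\otimes V.$$

*(ii) The functor $P^{-1}Q$ restricts to an equivalence $\mathrm{block}(\mathsf U)\simeq\mathrm{Perv}(\mathrm{Gr})$ that takes $L_\lambda$ to $IC_\lambda$.*

*(iii) The block has a mixed version in the sense of [BGS, §4.3], and $Q$, $P$ lift to equivalences*
$$D^b\mathrm{block}^{\rm mix}(\mathsf U)\simeq D^b\mathrm{Coh}^{G\times\mathbb G_m}(\widetilde{\mathcal N})\simeq D^b\mathrm{Perv}^{\rm mix}(\mathrm{Gr})$$
*that identify $\mathrm{block}^{\rm mix}(\mathsf U)$ with $\mathrm{Perv}^{\rm mix}(\mathrm{Gr})$.*

### 1.2. Relation to earlier proofs

In [ABG], the functor $Q$ comes from an Induction theorem and a Formality theorem. Hodge, Karuppuchamy and Scott [HKS] completed the original proof of the former. Achar and Riche [ARc] proved both in the modular setting, using parabolic Springer resolutions and exotic sheaves. Mixed modular versions of $P$ are due to Achar–Rider [ARd] and Mautner–Riche [MR].

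We keep the overall plan of [ABG] and replace its main steps. The following tools of the earlier proofs are no longer needed:

- the De Concini–Kac algebra, its deformation theory, and the Steinberg module;
- the invertibility of the wall-crossing complexes on the block, and exotic sheaves;
- equivariant cohomology, the Brylinski filtration, and Ginzburg's theorem on Ext groups;
- the regular ind-sheaf, projective pro-objects, and free-monodromic sheaves.

We use no result of [ABG] or of the four later papers. Our main inputs are stated in §§2, 6 and 7.1. Apart from the formalism of weights in [HL], they are standard results that predate the theorem.

### 1.3. The functor $Q$

As in [ABG], we pass through the category $D_{\rm triv}$ generated by the $\mathsf B$-modules $k_{l\lambda}$.

To show that induction is fully faithful on $D_{\rm triv}$, we cross walls, as all earlier proofs do. Compatibility of induction with translation functors is also central in [ARc]. The new point is that *any* isomorphism of the relevant Hom functors suffices. By Yoneda's lemma, it differs from the map induced by induction by a scalar.

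For formality, we use an explicit $B$-equivariant cochain algebra. A 2-cocycle $\xi$ gives a derivation $\mathsf h$, and the Maurer–Cartan element
$$\xi+\tfrac1{2!}\mathsf h\xi+\tfrac1{3!}\mathsf h^2\xi+\cdots$$
defines the required quasi-isomorphism. The derivation is Gerstenhaber's circle product [Ge], and the series is the usual gauge formula of deformation theory; compare [DSV]. The use of cup-one products to prove formality goes back to Gugenheim and May [GM]; see also [Fr]. Negron and Pevtsova [NP] study the same algebra and conjecture a monoidal refinement, which we do not address.

### 1.4. The functor $P$

Let $t^\lambda$ denote translation on $\mathrm{Gr}$. We compare the sheaves $t^\lambda\mathcal S_V$ with the bundles $\mathcal O(\lambda)\otimes V$, keeping only the morphisms that raise $\lambda$ by a dominant weight. On both sides these morphisms are faithfully represented by linear maps $V\to V'$, and the two sets of linear maps coincide. Purity lifts this identification to the dg level. Both triangulated categories are then the same quotient of the resulting directed category.

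Several ideas here are borrowed. Comparison inside a fiber functor appears in [Gi], [GR] and [ARd]. Directed categories are a form of the $\mathbb Z$-algebras of [BP]. The quotient by Koszul complexes and the Wakimoto filtration come from [AB], and Wakimoto sheaves are due to Mirković. The passage from purity to formality is Deligne's [De], and is also used in [ABG].

### 1.5. Organization of the paper

Sections 2 and 3 set up the algebraic part and state its two theorems, which are proved in §§4 and 5. Section 6 recalls the geometric background. Section 7 computes the directed category, and §8 studies the Wakimoto functors. The proof of Theorem 1.1.2 is completed in §9.

Throughout, "generated" means generated under shifts and cones, and $\mathrm{Hom}^\bullet=\bigoplus_j\mathrm{Hom}(-,-[j])$.

# PART I: Algebra

## 2. Quantum algebras and their modules

### 2.1. Weights

The roots of $B$ are taken to be negative. Let $X\supset Y$ be the weight lattice, and let $Y^+$ be the set of dominant elements of $Y$. For $\eta\in Y^+$, let $V_\eta$ be the simple $G$-module with highest weight $\eta$. We write $V(\lambda)$ for a weight space. For $\lambda\in Y$, put
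$$d_\lambda=\sum_{\alpha>0}\langle\lambda,\check\alpha\rangle,\qquad m_\lambda=\#\{\alpha>0:\langle\lambda,\check\alpha\rangle<0\},\qquad n_\lambda=\sum_{\alpha>0}|\langle\lambda,\check\alpha\rangle|-m_\lambda.$$

The group $W_{\rm aff}=W\ltimes lY$ acts on $X$ by the dot action. Since $0<\langle\rho,\check\alpha\rangle<l$ for $\alpha>0$, there is a unique $w\in W$ such that $\lambda^\dagger=w\cdot(l\lambda)$ is dominant, and $w$ has length $m_\lambda$. The map $\lambda\mapsto\lambda^\dagger$ is a bijection from $Y$ to the dominant weights in $W_{\rm aff}\cdot0$. Exactly $n_\lambda$ reflecting hyperplanes separate $\lambda^\dagger$ from $0$. This number increases strictly along the strong linkage order [Ja, II.6.6].

### 2.2. Induction

Modules are integrable and of type 1. For dominant $\mu$, let $\Delta(\mu)$, $\nabla(\mu)$, $L(\mu)$ be the Weyl, dual Weyl and simple modules. Put $L_\lambda=L(\lambda^\dagger)$ and $I=\mathrm{RInd}_{\mathsf B}^{\mathsf U}$. We use the following facts [APW], [An], [RH].

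**(U1)** The functor $I$ is right adjoint to restriction and preserves finite-dimensionality of total cohomology. It commutes with tensoring, on either side, by finite-dimensional $\mathsf U$-modules. For dominant $\mu$ we have $I(k_\mu)=\nabla(\mu)$ and $\mathrm{End}\,\nabla(\mu)=k$, and $\nabla(0)=k$. Also $\mathrm{Ext}^\bullet(\Delta(\mu),\nabla(\nu))=0$ for $\mu\ne\nu$.

**(U2)** The category of $\mathsf U$-modules is a direct sum indexed by the $W_{\rm aff}$-orbits in $X$, and $I(k_\mu)$ lies in the summand of $\mu$. We write $\mathrm{pr}_\mu$ for the projection. The finite-dimensional modules in the summand of $0$ form $\mathrm{block}(\mathsf U)$.

**(U3)** The module $L_\lambda$ occurs once in each of $\Delta(\lambda^\dagger)$ and $\nabla(\lambda^\dagger)$. It occurs once in the cohomology of $I(k_{l\lambda})$, in degree $m_\lambda$. All other composition factors of these objects are strongly linked to $L_\lambda$, so they are of the form $L_\mu$ with $n_\mu<n_\lambda$.

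### 2.3. The Frobenius functor

Pull-back by Frobenius is a tensor functor from $G$-modules to $\mathsf U$-modules, and from $B$-modules to $\mathsf B$-modules. It takes $k_\lambda$ to $k_{l\lambda}$. By (U1) and (U2), tensoring with $\mathrm{Fr}^*V$, for $V\in\mathrm{Rep}\,G$, commutes with each $\mathrm{pr}_\mu$.

Let $\mathcal H$ be the Hopf algebra whose left comodules are the $\mathsf B$-modules with weights in $Y$. View $B$-modules as left comodules over $R=k[B]$. Frobenius gives a Hopf algebra map $R\to\mathcal H$.

*The image of $R$ is central.* Indeed, it suffices to show that the flip $\mathrm{Fr}^*V\otimes M\to M\otimes\mathrm{Fr}^*V$ is $\mathsf B$-linear. On $\mathrm{Fr}^*V$, the element $K_i$ acts by $1$, and $F_i^{(a)}$ acts by $0$ unless $l\mid a$. On $M$ we have $K_i^l=1$. So the coproduct of $F_i^{(n)}$ acts as $\sum_{a+b=n}F_i^{(a)}\otimes F_i^{(b)}$ on both tensor products.

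By Shapiro's lemma, $H^\bullet(\mathsf B,\mathrm{Fr}^*R)$ is the cohomology of the small quantum Borel algebra. Ginzburg and Kumar [GK] computed it.

**(U4)** As a graded algebra with $B$-action, $H^\bullet(\mathsf B,\mathrm{Fr}^*R)$ is isomorphic to $\mathsf S:=\mathrm{Sym}(\mathfrak n^*[-2])$.

## 3. Algebraic category equivalences

### 3.1. From sheaves on $\widetilde{\mathcal N}$ to dg modules

For a dg algebra $A$ with a rational $B$-action, let $D^B(A)$ be the derived category of equivariant dg modules. Restriction to the fiber $\mathfrak n$ identifies $D^G_{\rm coh}(\widetilde{\mathcal N})$ with the subcategory of $D^B(\mathsf S)$ of modules with finitely generated cohomology. We take this as the definition. Thus $\mathcal O(\lambda)\otimes V=\mathsf S\otimes k_\lambda\otimes V$.

One can also consider modules with a second grading, called *weight*, in which $\mathfrak n^*$ has weight 2. Moving the part of weight $m$ from degree $i+m$ to degree $i$ identifies this graded category with $D^b\mathrm{Coh}^{G\times\mathbb G_m}(\widetilde{\mathcal N})$. We write $v$ for the functor that forgets weights.

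**Lemma 3.1.1.** *The objects $\mathcal O(\lambda)$, $\lambda\in Y$, generate $D^G_{\rm coh}(\widetilde{\mathcal N})$. Their weight shifts generate the graded category.*

*Proof.* Let $M\neq0$ have lowest cohomology $H^j(M)$. Truncation and adjunction give a morphism $f:\mathsf S\otimes H^j(M)[-j]\to M$, whose source is filtered by shifts of line bundles.

The Koszul complex $k\otimes^L_{\mathsf S}M=M\otimes\bigwedge(\mathfrak n^*[-1])$ has finite-dimensional cohomology. Its quotient by $M$ has cohomology only in degrees $>j$, so $H^j(k\otimes^L_{\mathsf S}M)=H^j(M)$. Hence replacing $M$ by the cone of $f$ lowers $\dim H^\bullet(k\otimes_{\mathsf S}^LM)$. Now use induction. ∎

### 3.2. A Koszul complex

For $\eta\in Y^+$, let $b_\eta:V_\eta\to k_\eta$ be the $B$-linear projection to the highest weight line. Exterior multiplication by $b_\eta$ gives a finite exact sequence of $B$-modules
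$$0\to k\to k_\eta\otimes V_\eta^*\to k_{2\eta}\otimes\textstyle\bigwedge^2V_\eta^*\to\cdots\to0.\tag{3.2.1}$$

Let $D_{\rm triv}$ be the subcategory of the derived category of $\mathsf B$-modules generated by the $k_{l\lambda}$, $\lambda\in Y$. Tensoring (3.2.1) with $k_\lambda$, for sufficiently dominant $\eta$, gives the following.

**Lemma 3.2.2.** *The objects $k_{l\lambda}\otimes\mathrm{Fr}^*V$, with $\lambda\in Y^+$ and $V\in\mathrm{Rep}\,G$, generate $D_{\rm triv}$. The objects $\mathcal O(\lambda)\otimes V$, for the same $\lambda$ and $V$, generate $D^G_{\rm coh}(\widetilde{\mathcal N})$. Their weight shifts generate the graded category.* ∎

### 3.3. The two theorems

**Theorem 3.3.1** (Induction). *The functor $I:D_{\rm triv}\to D^b\mathrm{block}(\mathsf U)$ is an equivalence.*

**Theorem 3.3.2** (Formality). *There is an equivalence $D_{\rm triv}\simeq D^G_{\rm coh}(\widetilde{\mathcal N})$ that takes $k$ to $\mathcal O$. For each finite-dimensional $B$-module $V$, it intertwines tensoring by $\mathrm{Fr}^*V$ with tensoring by $V$.*

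We define $Q$ to be $I^{-1}$ followed by the second equivalence. It has the properties listed in Theorem 1.1.2(i).

## 4. Proof of the Induction theorem

### 4.1. Crossing one wall

For $\mu\in X$ and $N\in D_{\rm triv}$, put $I_\mu N=I(k_\mu\otimes N)$. By (U2), it lies in the summand of $\mu$. We compute $I$ by tensoring with a fixed injective resolution of $k$. All constructions below then come from complexes, so cones are functorial in $N$.

Let $\mu<\mu'$ be dominant weights of $W_{\rm aff}\cdot0$ in adjacent alcoves. Choose $\nu\in X$ on their common wall and on no other reflecting hyperplane [Ja, II.6.3]. It is dominant. Let $E$ be the simple module with extremal weight $\nu-\mu$. The translation functors
$$\Theta=\mathrm{pr}_\nu(E\otimes-),\qquad\Theta'=\mathrm{pr}_\mu(E^*\otimes-)$$
between the two summands are adjoint to each other on both sides.

The only point of $W_{\rm aff}\cdot\nu$ nearest to $\mu$, or to $\mu'$, is $\nu$. The points of $W_{\rm aff}\cdot\mu$ nearest to $\nu$ are $\mu$ and $\mu'$. All weights of $E$ have norm at most $|\nu-\mu|$, and the extremal ones have multiplicity one.

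Now filter $E$ and $E^*$ by $\mathsf B$-submodules, with lower weights first. By (U1) and (U2), we obtain isomorphisms and a triangle of functors on $D_{\rm triv}$:
$$\Theta I_\mu\cong I_\nu\cong\Theta I_{\mu'},\qquad I_\mu\xrightarrow{\ i\ }\Theta'I_\nu\xrightarrow{\ p\ }I_{\mu'}\xrightarrow{+1}.\tag{4.1.1}$$

**Lemma 4.1.2.** *The morphisms $\Theta I_\mu N\to I_\nu N$ and $I_\nu N\to\Theta I_{\mu'}N$ adjoint to $i$ and $p$ are isomorphisms for all $N\in D_{\rm triv}$.*

*Proof.* Let $N=k_{l\lambda}$ with $\lambda\in Y^+$. The triangle is then a short exact sequence with nonzero ends, so both adjoint morphisms are nonzero. They are maps between copies of $\nabla(\nu+l\lambda)$, and hence are isomorphisms.

The constructions above use only tensoring on the left and the projections $\mathrm{pr}$. They therefore commute with $-\otimes\mathrm{Fr}^*V$ for $V\in\mathrm{Rep}\,G$. Now apply Lemma 3.2.2. ∎

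**Proposition 4.1.3.** *There is an isomorphism $\mathrm{Hom}(\nabla(\mu),I_\mu N)\cong\mathrm{Hom}(\nabla(\mu'),I_{\mu'}N)$, natural in $N\in D_{\rm triv}$.*

*Proof.* We compute the cone of
$$\Theta:\ \mathrm{RHom}(\nabla(\mu'),I_\mu N)\longrightarrow\mathrm{RHom}(\Theta\nabla(\mu'),\Theta I_\mu N)$$
in two ways.

By one adjunction, this map is composition with the unit $I_\mu N\to\Theta'\Theta I_\mu N$. Lemma 4.1.2 identifies the unit with $i$. So the cone is $\mathrm{RHom}(\nabla(\mu'),I_{\mu'}N)$.

By the other adjunction, the map is composition with the counit $\Theta'\Theta\nabla(\mu')\to\nabla(\mu')$. Lemma 4.1.2, for $N=k$, identifies the counit with $p$, whose kernel is $\nabla(\mu)$. So the cone is also $\mathrm{RHom}(\nabla(\mu),I_\mu N)$. ∎

### 4.2. End of the proof

Let $\lambda\in Y^+$. Join the alcoves of $0$ and $l\lambda$ by a gallery of dominant alcoves. Proposition 4.1.3 gives the second arrow in the following sequence, which is natural in $N$:
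$$\mathrm{Hom}(k,N)\xrightarrow{\ I_{l\lambda}\ }\mathrm{Hom}(I_{l\lambda}k,I_{l\lambda}N)\xrightarrow{\ \sim\ }\mathrm{Hom}(k,IN)=\mathrm{Hom}(k,N).$$
By Yoneda's lemma, the composite is multiplication by a scalar. The scalar is nonzero, because for $N=k$ the first arrow sends the identity to the identity of $\nabla(l\lambda)\neq0$. So the first arrow is bijective.

Since $k_{l\lambda}\otimes-$ is an autoequivalence of $D_{\rm triv}$, we conclude that $I$ is bijective on $\mathrm{Hom}(M,-)$ for $M=k_{l\lambda}$. Equivalently, the cone of the counit $IM\to M$ is left orthogonal to $D_{\rm triv}$. This property of $M$ is stable under cones and under $-\otimes\mathrm{Fr}^*V$ for $V\in\mathrm{Rep}\,G$. By Lemma 3.2.2, $I$ is fully faithful.

By (U3) and induction on $n_\lambda$, the image contains every $L_\lambda$. This proves Theorem 3.3.1. ∎

## 5. Proof of the Formality theorem

### 5.1. An equivariant cochain algebra

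Put $C^n=R\otimes\mathcal H^{\otimes n}$, and number the tensor factors from $0$ to $n$. The coface $\partial_i:C^n\to C^{n+1}$ applies the coproduct to factor $i$ when $i\le n$, using $R\to\mathcal H$ when $i=0$. The last coface is $\partial_{n+1}f=f\otimes1$. All cofaces are algebra maps.

For $f\in C^p$ and a subset $A\subset\{0,\dots,n\}$ with $p+1$ elements, let $f_A\in C^n$ be the image of $f$ under the corresponding iterated coface. The factors of $f_A$ in positions $\le\min A$ come from $R$, and those in positions $>\max A$ equal $1$. Since $R$ is central,
$$f_A\,g_{A'}=g_{A'}\,f_A\qquad\text{whenever }\max A\le\min A'.\tag{5.1.1}$$

The formulas
$$d=\sum(-1)^i\partial_i,\qquad f\cup g=f_{0\dots p}\,g_{p\dots p+q}\quad(f\in C^p,\ g\in C^q)$$
make $C$ a dg algebra. The group $B$ acts on it through the left coaction on $R$, and each $C^n$ is an injective $B$-module. This is the cobar complex for $H^\bullet(\mathsf B,\mathrm{Fr}^*R)$. So $H^\bullet(C)=\mathsf S$ by (U4).

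**Lemma 5.1.2.** *The projection from the cocycles $Z^2(C)$ to $H^2(C)=\mathfrak n^*$ has a $B$-equivariant section.*

*Proof.* The sequence $0\to k\to C^0\to C^1\to Z^2(C)\to\mathfrak n^*\to0$ is exact, and $C^0$, $C^1$ are injective. So the obstruction lies in $\mathrm{Ext}_B^3(\mathfrak n^*,k)=H^3(B,\mathfrak n)$.

Let $\beta$ be a positive root. By Bott's theorem, $H^j(B,k_{-\beta})\neq0$ only if $\rho-\beta=w\rho$ for some $w$ of length $j$. Comparing norms gives $\langle\rho,\check\beta\rangle=1$. Then $\beta$ is simple and $j=1$. Hence the obstruction group is zero. ∎

For a cocycle $x\in C^2$, define $h_x:C^n\to C^{n+1}$ by
$$h_xf=\sum_{i=1}^n(-1)^{i-1}\,(\partial_if)\,x_{i-1,i,i+1}.$$

**Lemma 5.1.3.** *The map $h_x$ is a derivation of degree 1 for $\cup$, and $(dh_x+h_xd)f=x\cup f-f\cup x$.*

*Proof.* Let $f\in C^p$. In $h_x(f\cup g)$, the terms with $i\le p$ add up to $h_xf\cup g$, by (5.1.1). The other terms add up to $(-1)^pf\cup h_xg$.

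For the second claim, let $f\in C^n$. For $0\le a<b\le n+2$, let $f^{ab}=f_A$, where $A$ is the complement of $\{a,b\}$. Each term of $(dh_x+h_xd)f$ is some $f^{ab}$ times a face of $x$. There are three cases.

- Suppose $b>a+1$. The terms are $f^{ab}x_{a-1,a,a+1}$, if $a\ge1$, and $f^{ab}x_{b-1,b,b+1}$, if $b\le n+1$. Each occurs once in $dh_xf$ and once in $h_xdf$, with opposite signs.
- Suppose $b=a+1$ and $1\le a\le n$. The coefficient of $f^{ab}$ is
$$x_{a,a+1,a+2}-x_{a-1,a+1,a+2}+x_{a-1,a,a+2}-x_{a-1,a,a+1},$$
which vanishes because $dx=0$.
- The pairs $(0,1)$ and $(n+1,n+2)$ contribute $x\cup f$ and $-f\cup x$, respectively. ∎

### 5.2. Solving the Maurer–Cartan equation

Let $\Lambda=\mathrm{Sym}(\mathfrak n[1])$, the exterior algebra on a basis $\theta_j$ of $\mathfrak n$ placed in degree $-1$. Let $x_j\in Z^2(C)$ be the image of the dual basis under the section of Lemma 5.1.2. On the dg algebra $\Lambda\otimes C$, with the usual sign rule, consider
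$$\xi=\sum\theta_j\otimes x_j,\qquad\mathsf h=\sum\theta_j\otimes h_{x_j}.$$
Both are $B$-invariant, and $\xi$ is a cocycle of degree 1. By Lemma 5.1.3, $\mathsf h$ is a nilpotent derivation of degree 0, and
$$d\mathsf h-\mathsf hd=-[\xi,-].$$

**Proposition 5.2.1.** *The element $\tau=\sum_{j\ge1}\mathsf h^{j-1}\xi/j!$ satisfies $d\tau+\tau^2=0$.*

*Proof.* Put $\tau_s=\sum_{j\ge1} s^j\mathsf h^{j-1}\xi/j!$ and $F_s=d\tau_s+\tau_s^2$. These are polynomials in $s$, and $\tau_s'=\xi+\mathsf h\tau_s$. Therefore
$$F_s'=d\mathsf h\tau_s+[\xi,\tau_s]+\mathsf h(\tau_s^2)=\mathsf hF_s.$$
Since $F_0=0$, we get $F_s=0$. ∎

Let $\Omega$ be the cobar construction of $\Lambda^*$. It is the free algebra on $(\Lambda^{+})^*[-1]$, where $\Lambda^+$ is the augmentation ideal. Dg algebra maps $\Omega\to A$ correspond to solutions of the Maurer–Cartan equation in $\Lambda^+\otimes A$.

The canonical element of $\mathfrak n\otimes\mathfrak n^*\subset\Lambda^+\otimes\mathsf S$ gives the Koszul duality quasi-isomorphism $\Omega\to\mathsf S$. The element $\tau$ gives a map $\Omega\to C$. It induces the identity on $H^2=\mathfrak n^*$, because the linear term of $\tau$ is $\xi$. Both cohomology algebras are polynomial on $H^2$. We thus have $B$-equivariant quasi-isomorphisms of dg algebras
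$$\mathsf S\longleftarrow\Omega\longrightarrow C.\tag{5.2.2}$$

### 5.3. End of the proof

For an $\mathcal H$-comodule $M$, form the cobar complex $C(M)=C\otimes M$, in which the last coface uses the coaction on $M$. It is an equivariant left dg module over $C$. This gives a triangulated functor $C(-)$ from the bounded derived category of comodules to $D^B(C)$.

Let $V$ be a finite-dimensional $B$-module, with coaction $u\mapsto u_{-1}\otimes u_0$. There is a natural isomorphism
$$V\otimes C(M)\xrightarrow{\sim}C(\mathrm{Fr}^*V\otimes M),\qquad u\otimes f\otimes m\mapsto f\,(u_{-1})_{\{n\}}\otimes u_0\otimes m\quad(f\in C^n).\tag{5.3.1}$$
This map commutes with the cofaces and the coaction of $R$, by coassociativity and the centrality of $R$. It is $C$-linear, and the antipode gives its inverse.

The terms of $C(M)$ are injective $B$-modules, and $C(M)^B$ is the usual cobar complex of $M$. Hence
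$$\mathrm{Hom}^\bullet_{D^B(C)}(C,C(M))=H^\bullet(C(M)^B)=\mathrm{Ext}^\bullet_{\mathsf B}(k,M).$$
This identification is the one induced by $C(-)$, since both are morphisms of universal $\delta$-functors and they agree in degree 0.

By (5.3.1), the functor $C(-)$ is therefore fully faithful on $D_{\rm triv}$, and its image is generated by the modules $C\otimes k_\lambda$. The maps (5.2.2) give an equivalence $D^B(C)\simeq D^B(\mathsf S)$ that takes $C$ to $\mathsf S$ and commutes with tensoring by $V$. Lemma 3.1.1 now completes the proof of Theorem 3.3.2. ∎

# PART II: Geometry

## 6. The loop Grassmannian and the principal nilpotent

### 6.1. Notation

We work over $\overline{\mathbb F}_q$, with $q$ prime to $\ell$. The non-mixed statements transfer to the complex Grassmannian by [BBD, §6.1]. Put $\mathbf K=\overline{\mathbb F}_q((t))$ and $\mathbf O=\overline{\mathbb F}_q[[t]]$, so that $\mathrm{Gr}=G^\vee(\mathbf K)/G^\vee(\mathbf O)$.

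Let $N^\vee\subset G^\vee$ be the positive maximal unipotent subgroup, and let $\mathbf I\supset N^\vee(\mathbf O)$ be the corresponding Iwahori subgroup. The orbit $\mathrm{Gr}_\lambda=\mathbf I\,t^\lambda$ is an affine space of dimension $n_\lambda$. Let $j_\lambda$ be its inclusion, and let $\Delta_\lambda$, $\nabla_\lambda$ be its standard and costandard perverse sheaves. The semi-infinite orbit $\mathfrak S_\lambda=N^\vee(\mathbf K)t^\lambda$, with inclusion $i_\lambda$, is the attracting set of $t^\lambda$ for a regular dominant cocharacter.

We write $\mathbf 1$ for the skyscraper sheaf at the base point, $H=H^\bullet(\mathrm{Gr},-)$, and $\{d\}=[d](d/2)$. Translation identifies $H(t^\lambda F)$ with $H(F)$.

### 6.2. The geometric Satake equivalence

We use the following standard facts.

**(G1)** ([Gi], [MV], [Zh]) The functor $V\mapsto\mathcal S_V$ is monoidal and takes $V_\eta$ to $IC_\eta$. The sheaves $\mathcal S_V$ are pure of weight 0. There is a tensor isomorphism $H(\mathcal S_V)=V$ under which the Chern class of an ample line bundle acts as a regular nilpotent element $e$. After conjugating, we may assume that $V(\lambda)$ lies in degree $-d_\lambda$ and that $e\in\mathfrak n$.

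**(G2)** ([MV], [Lu]) The cohomology of $R\Gamma(\mathfrak S_\lambda,i_\lambda^!\mathcal S_V)$ has total dimension $\dim V(\lambda)$. So does the cohomology of the costalk of $\mathcal S_V$ at $t^\lambda$.

**(G3)** The functor $-\star\mathcal S_V$ on $D^b_c(\mathrm{Gr})$ commutes with translations and is adjoint on both sides to $-\star\mathcal S_{V^*}$. There is a natural isomorphism $H(F\star\mathcal S_V)\cong H(F)\otimes V$, compatible with translations. For $F=\mathcal S_{V'}$ it is the tensor structure of (G1).

The isomorphism in (G3) comes from fusion, keeping the first modification at $0$ and moving the second to $x\in\mathbb A^1$. The family is proper, the sheaf on it is locally acyclic, and for $x\ne0$ the sheaf is $F\boxtimes\mathcal S_V$. The loop $t^\lambda$ acts on the whole family. For $x\neq0$ it acts on the second factor through a connected group, hence trivially on $H(\mathcal S_V)$.

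### 6.3. Mixed categories

Let $\mathcal D\subset D^b_c(\mathrm{Gr})$ consist of the complexes constructible along the cells $\mathrm{Gr}_\lambda$. Let $\mathrm{Perv}^{\rm mix}(\mathrm{Gr})$ be the category of mixed perverse sheaves whose weight-graded pieces are direct sums of half-integral Tate twists of the $IC_\lambda$.

**(G4)** ([BGS, Corollary 3.3.2 and Theorem 4.4.4]) The realization functor $D^b\mathrm{Perv}(\mathrm{Gr})\to\mathcal D$ is an equivalence, and $\mathrm{Perv}^{\rm mix}(\mathrm{Gr})$ is a mixed version of $\mathrm{Perv}(\mathrm{Gr})$. In particular,
$$\textstyle\bigoplus_m\mathrm{Ext}^j_{\rm mix}(F,F'(m/2))=\mathrm{Ext}^j(F,F').$$

A *graded dg category* is one whose Hom complexes have an additional weight grading. Functors between such categories are understood up to quasi-isomorphism. A graded dg category $\mathcal A$ has two triangulated hulls. For $\mathrm{tr}\,\mathcal A$, one ignores weights. For $\mathrm{tr}^{\rm gr}\mathcal A$, one adjoins weight shifts of objects and keeps only morphisms of weight 0.

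**(G5)** (See [HL].) Mixed complexes form a graded dg category. Its Hom complexes are the geometric ones, decomposed by the weights of the generalized Frobenius eigenvalues. The six operations lift to it.

Let $\mathcal D^{\rm gr}$ be $\mathrm{tr}^{\rm gr}$ of the category of mixed complexes lying in $\mathcal D$. The forgetful functor $v:\mathcal D^{\rm gr}\to\mathcal D$ is faithful, and hence conservative.

**Lemma 6.3.1.** *Realization gives an equivalence $D^b\mathrm{Perv}^{\rm mix}(\mathrm{Gr})\simeq\mathcal D^{\rm gr}$ compatible with $v$.*

*Proof.* The summands in (G4) have distinct Frobenius weights, and the one with $m=0$ is the part of weight 0. So the functor is fully faithful.

Every mixed complex in $\mathcal D$ is an iterated extension of shifts of the $IC_\lambda$, twisted by characters of Frobenius of integral weight. In $\mathcal D^{\rm gr}$, such a twist is isomorphic to the Tate twist of the same weight. So the functor is essentially surjective. ∎

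## 7. Extensions between translated Satake sheaves

### 7.1. Sections of line bundles

For $\eta\in Y^+$, let $\mathcal A_\eta(V,V')$ be the space of $G$-equivariant maps $\mathcal O\otimes V\to\mathcal O(\eta)\otimes V'$ on $\widetilde{\mathcal N}$. It is graded by twice the degree along the fibers. We use Broer's theorem [Bro, Theorem 2.4 and Proposition 2.6].

**(G6)** For $\eta\in Y^+$, we have $H^{>0}(\widetilde{\mathcal N},\mathcal O(\eta))=0$, and the map $k[\mathfrak g]\otimes V_\eta\to\Gamma(\widetilde{\mathcal N},\mathcal O(\eta))$ is surjective.

The vanishing shows that $\mathcal A_\eta(V,V')=\mathrm{Hom}^\bullet(\mathcal O\otimes V,\mathcal O(\eta)\otimes V')$ in $D^G_{\rm coh}(\widetilde{\mathcal N})$. Together with Bott's theorem and Kostant's multiplicity formula, it also shows that a simple module $V$ occurs $\dim V(\eta)$ times in $\Gamma(\widetilde{\mathcal N},\mathcal O(\eta))$. Hence
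$$\dim\mathcal A_\eta(V,V')=\dim\,(V'\otimes V^*)(-\eta).\tag{7.1.1}$$

The point $[1,e]\in\widetilde{\mathcal N}$ has a dense orbit. So taking the fiber at this point embeds $\mathcal A_\eta(V,V')$ into $\mathrm{Hom}_k(V,V')$.

### 7.2. The main comparison

Put
$$\mathcal E_\eta(V,V')=\mathrm{Hom}^\bullet(\mathcal S_V,\ t^\eta\mathcal S_{V'}\{d_\eta\}).$$
The functor $H$ maps this space to $\mathrm{Hom}_k(V,V')$.

**Proposition 7.2.1.** *Let $\eta\in Y^+$. The map $H$ is injective on $\mathcal E_\eta(V,V')$, and the part of degree $m$ is pure of weight $m$. In each degree, $\mathcal E_\eta(V,V')$ and $\mathcal A_\eta(V,V')$ have the same image in $\mathrm{Hom}_k(V,V')$.*

*Proof.* **Injectivity.** By (G3), we have $\mathcal E_\eta(V,V')=\mathrm{Hom}^\bullet(\mathbf 1,F)$, where $F=t^\eta\mathcal S_{V'\otimes V^*}\{d_\eta\}$. If $H$ kills a morphism, it also kills the adjoint morphism. So it suffices to show that the costalk $H^j(i^!F)$ at the base point injects into $H^j(F)$.

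The complex $F$ is pure of weight 0 and equivariant for loop rotation. Let $Z$ be its support. Let $O\subset Z$ be the intersection of $Z$ with the big cell, which is open and is contracted to the base point by loop rotation. The contraction principle [Bra] gives $H^j(i^!F)\cong H^j_c(O,F)$.

The left side has weights $\ge j$. The kernel of $H^j_c(O,F)\to H^j(Z,F)$ is a quotient of $H^{j-1}(Z\smallsetminus O,F)$, so it has weights $\le j-1$ by [De]. Hence the kernel is zero.

**Purity.** The global cohomology of a pure complex with projective support is pure. So purity follows from injectivity.

**Images.** By (G2), the dimension of $\mathcal E_\eta(V,V')$ is the number in (7.1.1). It is therefore enough to show, in each degree, that the image of $\mathcal A_\eta$ is contained in that of $\mathcal E_\eta$.

By (G3), the images of the spaces $\mathcal E_\eta$ are closed under composition and under tensoring on the right with identity maps. They contain the following maps.

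(a) All $G$-linear maps, with $\eta=0$, in degree 0.

(b) The map $b_\eta:V_\eta\to k$, up to a nonzero scalar, in degree 0. Indeed, consider the restriction $IC_\eta\to t^\eta\mathbf 1\{d_\eta\}$ to the smooth point $t^\eta$. On cohomology it is nonzero exactly in the lowest degree $-d_\eta$, which is the highest weight line.

(c) Evaluation at $e$, denoted $\epsilon:\mathfrak g^*\to k$, with $\eta=0$, in degree 2. Indeed, the Chern class gives $\mathrm{ad}\,e:\mathfrak g\to\mathfrak g$. Tensoring and contracting gives the functional $\mathrm{ad}\,e$ on $(\mathrm{End}\,\mathfrak g)^*$. Compose it with the transpose of a $G$-linear retraction of $\mathrm{ad}:\mathfrak g\to\mathrm{End}\,\mathfrak g$.

By (G6), every element of $\mathcal A_\eta(V,V')$ of degree $2j$ has a fiber of the form
$$V\xrightarrow{\ g\ }(\mathfrak g^*)^{\otimes j}\otimes V_\eta\otimes V'\xrightarrow{\ \epsilon^{\otimes j}\otimes b_\eta\otimes1\ }V',$$
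where $g$ is $G$-linear. This is a composite of maps of types (a)–(c), tensored on the right with identities, and its total degree is $2j$. ∎

## 8. Wakimoto sheaves

### 8.1. Wakimoto functors

Let $\mathbf I_0$ be the pro-unipotent radical of $\mathbf I$. Then $\mathcal D$ is the category of $\mathbf I_0$-equivariant complexes. Its inclusion into $D^b_c(\mathrm{Gr})$ has a right adjoint $\mathrm{Av}$, given by $*$-averaging, and a left adjoint $\mathrm{Av}_!$. By (G3), $\mathrm{Av}$ commutes with $-\star\mathcal S_V$. For $\lambda\in Y^+$, define
$$J_\lambda F=\mathrm{Av}(t^\lambda F)\{d_\lambda\},\qquad F\in\mathcal D.$$

**Lemma 8.1.1.** *Let $\lambda,\mu\in Y^+$. The functor $J_\lambda$ is an autoequivalence of $\mathcal D$ and of $\mathcal D^{\rm gr}$. The counit of $\mathrm{Av}$ induces an isomorphism $J_\lambda J_\mu\cong J_{\lambda+\mu}$.*

*Proof.* On $\mathbf I$-equivariant complexes, $J_\lambda$ is convolution with the costandard sheaf of $t^\lambda$ on the affine flag variety. Costandard sheaves are invertible under convolution, by the usual computation on $\mathbb P^1$ [AB, §3.2]. So the unit and counit relating $J_\lambda$ to its left adjoint $\mathrm{Av}_!\,t^{-\lambda}\{-d_\lambda\}$ are isomorphisms on such complexes. These complexes generate both $\mathcal D$ and $\mathcal D^{\rm gr}$, which proves the first claim.

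Write $\mathbf I_0=\mathbf I^+\mathbf I^-$, where $\mathbf I^+=N^\vee(\mathbf O)$ and $\mathbf I^-$ lies in the opposite Borel subgroup. Conjugation by $t^\lambda$ shrinks $\mathbf I^+$ and enlarges $\mathbf I^-$. So $t^\lambda F$ is already $\mathbf I^-$-equivariant, and $\mathrm{Av}$ acts on it by averaging over $\mathbf I^+$. In $J_\lambda J_\mu F$ we thus average $t^{\lambda+\mu}F$ first over $t^\lambda\mathbf I^+t^{-\lambda}\subset\mathbf I^+$, and then over $\mathbf I^+$. The second averaging absorbs the first. ∎

For $\lambda=\mu-\nu$ with $\mu,\nu\in Y^+$, put $J_\lambda=J_\mu J_\nu^{-1}$ and $\mathcal W_\lambda=J_\lambda\mathbf 1$. These are the usual Wakimoto functors and sheaves. For dominant $\lambda$, we have $\mathcal W_\lambda=\nabla_\lambda$.

**Corollary 8.1.2.** *For $\lambda,\eta\in Y^+$ and $F,F'\in\mathcal D$, the functor $\mathrm{Av}$ is bijective on $\mathrm{Hom}^\bullet(t^\lambda F,t^{\lambda+\eta}F')$.*

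*Proof.* Up to shifts, it is the composite
$$\mathrm{Hom}^\bullet(F,t^\eta F')=\mathrm{Hom}^\bullet(F,J_\eta F')\xrightarrow{\ J_\lambda\ }\mathrm{Hom}^\bullet(J_\lambda F,J_{\lambda+\eta}F').\qquad∎$$

### 8.2. The Wakimoto filtration

The following statement is a version of the filtration in [AB].

**Proposition 8.2.1.** *Every $F\in\mathcal D$ is an iterated extension of the objects*
$$\mathcal W_\lambda\otimes R\Gamma(\mathfrak S_\lambda,i_\lambda^!F)\{-d_\lambda\},$$
*one for each $\lambda$ with $t^\lambda\in\mathrm{supp}\,F$. The same holds for mixed complexes.*

*Proof.* The closed set $Z=\mathrm{supp}\,F$ meets $\mathfrak S_\lambda$ only if $t^\lambda\in Z$. So $F$ is an iterated extension of the finitely many complexes $i_{\lambda*}i^!_\lambda F$.

Choose $\nu$ so dominant that, for all these $\lambda$, the weight $\lambda+\nu$ is dominant and
$$t^\nu(Z\cap\mathfrak S_\lambda)\subset N^\vee(\mathbf O)\,t^{\lambda+\nu}=\mathrm{Gr}_{\lambda+\nu}.$$
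For any complex $K$ on a cell, adjunction gives $\mathrm{Av}(j_{\mu*}K)=j_{\mu*}k\otimes R\Gamma(K)$. Hence $J_\nu F$ is an iterated extension of the objects $\mathcal W_{\lambda+\nu}\otimes R\Gamma(\mathfrak S_\lambda,i^!_\lambda F)\{-d_\lambda\}$. Now apply $J_\nu^{-1}$. ∎

Let $\mathcal D_n\subset\mathcal D$ consist of the complexes supported on cells of dimension $\le n$.

**Corollary 8.2.2.** *The $\mathcal W_\lambda$ with $n_\lambda\le n$ generate $\mathcal D_n$. Moreover, $\mathcal W_\lambda\cong IC_\lambda[-m_\lambda]$ modulo $\mathcal D_{n_\lambda-1}$.*

*Proof.* Take $F=\nabla_\lambda$ in the proposition. The intersection $\mathfrak S_\lambda\cap\mathrm{Gr}_\lambda$ is an affine subspace of dimension
$$p=\sum_{\alpha>0}\max(\langle\lambda,\check\alpha\rangle,0)=\tfrac12(n_\lambda+m_\lambda+d_\lambda).$$
So the term indexed by $\lambda$ is $\mathcal W_\lambda[2p-n_\lambda-d_\lambda]=\mathcal W_\lambda[m_\lambda]$. The other terms involve only $\mathcal W_\mu$ with $n_\mu<n_\lambda$. Use induction on $n$. ∎

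**Corollary 8.2.3.** *Let $0\ne F\in\mathcal D$ and $\lambda\in Y$. Then $\mathrm{Hom}^\bullet(F,J_{\lambda'}\mathcal S_V)\ne0$ for some $\lambda'\in\lambda+Y^+$ and some $V$.*

*Proof.* For large $\nu$, we have $\mathrm{Hom}^\bullet(\mathcal W_{\mu'},\mathcal W_\mu)=\mathrm{Hom}^\bullet(\nabla_{\mu'+\nu},\nabla_{\mu+\nu})$. This vanishes unless $\mathrm{Gr}_{\mu+\nu}$ lies in the closure of $\mathrm{Gr}_{\mu'+\nu}$, which forces $d_\mu\le d_{\mu'}$. By Proposition 8.2.1, the set of $\mu$ with $\mathrm{Hom}^\bullet(F,\mathcal W_\mu)\ne0$ is therefore nonempty, and $d_\mu$ is bounded above on it.

Choose $\mu$ in this set with $d_\mu$ maximal. Choose $\eta\in Y^+$ with $\mu+\eta\in\lambda+Y^+$, and put $V=V_\eta^*$. By Proposition 8.2.1 and (G2), the object $J_{\mu+\eta}\mathcal S_V$ is built from one shift of $\mathcal W_\mu$ and from shifts of objects $\mathcal W_{\mu'}$ with $d_{\mu'}>d_\mu$. Hence $\mathrm{Hom}^\bullet(F,J_{\mu+\eta}\mathcal S_V)\neq0$. ∎

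## 9. Geometric equivalence theorems

### 9.1. The directed category

We define two graded dg categories $\mathcal A$ and $\mathcal E$. In both, the objects are pairs $(\lambda,V)$ with $\lambda\in Y^+$ and $V\in\mathrm{Rep}\,G$. In both, the Hom complex from $(\lambda,V)$ to $(\mu,V')$ is zero unless $\mu-\lambda\in Y^+$. When $\mu-\lambda\in Y^+$, it is defined as follows.

- In $\mathcal A$, it is $\mathcal A_{\mu-\lambda}(V,V')$, with zero differential and with weight equal to degree.
- In $\mathcal E$, it is $\mathrm{RHom}(t^\lambda\mathcal S_V\{d_\lambda\},\,t^\mu\mathcal S_{V'}\{d_\mu\})$, graded as in (G5).

Proposition 7.2.1 identifies $H^\bullet\mathcal E$ with $\mathcal A$. The identification respects composition, because on both sides composition is that of linear maps.

The cohomology of $\mathcal E$ in weight $m$ lies in degree $m$. Let $\mathcal E'\subset\mathcal E$ be the dg subcategory obtained by applying the truncation $\tau_{\le m}$ to the part of weight $m$, for each $m$. We get quasi-isomorphisms
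$$\mathcal E\longleftarrow\mathcal E'\longrightarrow H^\bullet\mathcal E=\mathcal A.\tag{9.1.1}$$

Put $\mathcal T=\mathrm{tr}\,\mathcal A\simeq\mathrm{tr}\,\mathcal E$. There are two functors
$$\Phi_{\rm coh}:\mathcal T\to D^G_{\rm coh}(\widetilde{\mathcal N}),\qquad\Phi_{\rm Gr}:\mathcal T\to\mathcal D.$$
The first is tautological and takes $(\lambda,V)$ to $\mathcal O(\lambda)\otimes V$. The second is given by $\mathrm{Av}$ and takes $(\lambda,V)$ to $J_\lambda\mathcal S_V$. Both lift to $\mathcal T^{\rm gr}=\mathrm{tr}^{\rm gr}\mathcal A$, with values in the graded categories.

### 9.2. Construction of the functor $P$

Let $\mathcal K$ be the kernel of $\Phi_{\rm coh}$.

**Theorem 9.2.1.** *The functors $\Phi_{\rm coh}$ and $\Phi_{\rm Gr}$ induce equivalences*
$$D^G_{\rm coh}(\widetilde{\mathcal N})\simeq\mathcal T/\mathcal K\simeq\mathcal D.$$
*The same holds for the graded categories.*

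*Proof.* The argument applies to both cases; in the graded case one includes all weight shifts of the generators. Let $\Phi$ be either functor. Let $\mathcal T_\lambda$ be the subcategory generated by the $(\mu,V)$ with $\mu\in\lambda+Y^+$. We use two properties.

**(A)** For each $M\in\mathcal T$, there is $\lambda$ such that $\Phi$ is bijective on $\mathrm{Hom}(M,N)$ for all $N\in\mathcal T_\lambda$.

Indeed, $M$ is built from finitely many generators $(\lambda_i,V_i)$. Choose $\lambda$ with all $\lambda-\lambda_i$ dominant, and apply (G6) or Corollary 8.1.2.

**(B)** For each generator $A=(\lambda,V)$ and each $\eta\in Y^+$, there is a morphism $u:A\to N$ with $N\in\mathcal T_{\lambda+\eta}$ and with cone in $\mathcal K$.

Indeed, tensoring (3.2.1) with $\mathcal O(\lambda)\otimes V$ gives an exact complex of vector bundles, which is also a complex in $\mathcal A$. Let $N$ be this complex with its first term removed.

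*Step 1: $\Phi_{\rm Gr}$ kills $\mathcal K$.* Let $M\in\mathcal K$, and choose $\lambda$ as in (A) for both functors. For $N\in\mathcal T_\lambda$, we get $\mathrm{Hom}(M,N)=0$, and hence $\mathrm{Hom}(\Phi_{\rm Gr}M,\Phi_{\rm Gr}N)=0$. Corollary 8.2.3 gives $\Phi_{\rm Gr}M=0$. In the graded case, apply $v$ first.

*Step 2: $\Phi$ is fully faithful on $\mathcal T/\mathcal K$.* It suffices to consider morphisms from an arbitrary object $M$ to a generator $A$.

Given $g:\Phi M\to\Phi A$, choose $u:A\to N$ as in (B), with $\eta$ so large that (A) applies to $M$ and $N$. Then $\Phi(u)g=\Phi(f)$ for some $f:M\to N$. Thus $g=\Phi(u^{-1}f)$.

Conversely, suppose that $\Phi$ kills the morphism represented by a roof $M\leftarrow M'\xrightarrow{f}A$. Choose $u$ so that (A) applies to $M'$ and $N$. Then $uf=0$ in $\mathcal T$, so $f=0$ in $\mathcal T/\mathcal K$.

*Step 3: $\Phi$ is essentially surjective.* For $\Phi_{\rm coh}$, this is Lemma 3.2.2. The image $\mathcal C$ of $\Phi_{\rm Gr}$ is generated by the $J_\lambda\mathcal S_V$ with $\lambda\in Y^+$. By (B) and Step 1, we have $\mathcal C\subset J_\eta\mathcal C$ for every $\eta\in Y^+$. So $\mathcal C$ is stable under $J_\eta^{-1}$, and therefore contains every $\mathcal W_\lambda$. Proposition 8.2.1 finishes the proof. ∎

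Let $P$ be the resulting equivalence from $D^b\mathrm{Perv}(\mathrm{Gr})\simeq\mathcal D$ to $D^G_{\rm coh}(\widetilde{\mathcal N})$. By Lemma 6.3.1, the graded case gives an equivalence
$$P^{\rm mix}:D^b\mathrm{Perv}^{\rm mix}(\mathrm{Gr})\xrightarrow{\sim}D^b\mathrm{Coh}^{G\times\mathbb G_m}(\widetilde{\mathcal N}),\qquad vP^{\rm mix}\cong Pv.$$

*Proof of Theorem 1.1.2(i).* Only $P$ remains to be considered. For $\eta\in Y^+$, the functors $t^\eta\{d_\eta\}$ and $-\star\mathcal S_V$ act on $\mathcal E$. The functors $\mathcal O(\eta)\otimes-$ and $-\otimes V$ act on $\mathcal A$.

These actions agree on $H^\bullet\mathcal E=\mathcal A$: on the underlying linear maps, they are $f\mapsto f$ and $f\mapsto f\otimes1$. The diagram (9.1.1) is functorial in $\mathcal E$, so the actions agree on $\mathcal T$.

By Lemma 8.1.1, the functor $\Phi_{\rm Gr}$ carries them to $J_\eta$ and $-\star\mathcal S_V$. This gives the required isomorphism for dominant $\lambda$. Taking inverses gives it for all $\lambda$. Since $P(\mathbf 1)=\mathcal O$, we also get $P(\mathcal W_\lambda)\cong\mathcal O(\lambda)$. ∎

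### 9.3. Equivalence of abelian categories

*Proof of Theorem 1.1.2(ii).* Put $\Upsilon=P^{-1}Q$. By part (i), it takes $I(k_{l\lambda})$ to $\mathcal W_\lambda$.

Let $\mathcal Q_n\subset D^b\mathrm{block}(\mathsf U)$ be generated by the $L_\lambda$ with $n_\lambda\le n$. By (U3), it is also generated by each of the three families $I(k_{l\lambda})$, $\Delta(\lambda^\dagger)$ and $\nabla(\lambda^\dagger)$, with $n_\lambda\le n$. Corollary 8.2.2 then gives $\Upsilon(\mathcal Q_n)=\mathcal D_n$.

Fix $\lambda$ and put $n=n_\lambda$. Modulo $\mathcal Q_{n-1}$, both $\Delta(\lambda^\dagger)$ and $\nabla(\lambda^\dagger)$ are isomorphic to $I(k_{l\lambda})[m_\lambda]$. Modulo $\mathcal D_{n-1}$, both $\Delta_\lambda$ and $\nabla_\lambda$ are isomorphic to $\mathcal W_\lambda[m_\lambda]$. Thus $\Upsilon\Delta(\lambda^\dagger)$ and $\Delta_\lambda$ become isomorphic in $\mathcal D/\mathcal D_{n-1}$.

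Both objects are left orthogonal to $\mathcal D_{n-1}$, the first by (U1) and the second by support. So they are isomorphic in $\mathcal D$. Using right orthogonality instead, we get $\Upsilon\nabla(\lambda^\dagger)\cong\nabla_\lambda$.

In both abelian categories, every simple object is a quotient of a standard object and a subobject of a costandard object. Therefore a complex $F$ lies in $D^{\ge0}$ exactly when $\mathrm{Hom}(\Delta[j],F)=0$ for all standard $\Delta$ and all $j>0$. The costandard objects describe $D^{\le0}$ dually. Hence $\Upsilon$ identifies the two t-structures.

Finally, $L_\lambda$ and $IC_\lambda$ are the images of nonzero maps from the standard object to the costandard object. So $\Upsilon L_\lambda\cong IC_\lambda$. ∎

*Proof of Theorem 1.1.2(iii).* Define $\mathrm{block}^{\rm mix}(\mathsf U)$ to be the category of objects $\mathcal F\in D^b\mathrm{Coh}^{G\times\mathbb G_m}(\widetilde{\mathcal N})$ such that $Q^{-1}v\mathcal F$ lies in $\mathrm{block}(\mathsf U)$. By part (ii), $P^{\rm mix}$ identifies $\mathrm{Perv}^{\rm mix}(\mathrm{Gr})$ with this category, compatibly with the forgetful functors.

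By (G4), it is therefore a mixed version of $\mathrm{block}(\mathsf U)$. Through $P^{\rm mix}$, its bounded derived category is equivalent to $D^b\mathrm{Coh}^{G\times\mathbb G_m}(\widetilde{\mathcal N})$. This equivalence lifts $P\Upsilon=Q$. ∎
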